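\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theoremA}{Theorem A}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\FCC}{L_{\mathrm F}}
\newcommand{\BCC}{L_{\mathrm B}}
\newcommand{\diag}{\operatorname{diag}}
\DeclareMathOperator*{\argmin}{arg\,min}

\begin{document}
\title[Gaussian mixtures in dimension three]{On minima of Gaussian mixtures and the Bain path in dimension three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Theta(\alpha,L)=\sum_{v\in L}e^{-\pi\alpha|v|^2}$, where $L\subset\R^3$ has covolume one, and let $L_t$, $1\le t\le2$, be the Bain path of tetragonal lattices joining BCC to FCC. We prove that for each $L$ there is a single $t$ with
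\[
\Theta(\alpha,L)\ge\Theta(\alpha,L_t)\qquad\text{for all }\alpha>0 .
\]
As $f$ ranges over the nonzero completely monotone potentials of finite energy, we obtain
\[
\bigcup_f\ \argmin_{|L|=1}\sum_{v\in L\setminus\{0\}}f(|v|^2)=\{L_t:1\le t\le2\}.
\]
If the Gaussian weight of $f$ is unimodal, only FCC and BCC occur. These results extend the theorem of Luo and Wei on one Gaussian, which is an input to the proof. They also apply to renormalized energies, and include the Epstein, Coulomb and Yukawa cases.
\end{abstract}
\maketitle

\section{Introduction and main results}

This paper determines which three-dimensional lattices minimize a completely monotone energy at fixed density. Lattices have covolume one and are identified when they are isometric. We write $L^*$ for the dual lattice, $Q[m]=m^TQm$, and $x_\pm=\max(\pm x,0)$. The theta function and its Poisson identity are
\begin{equation}\label{poisson}
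\Theta(\alpha,L)=\sum_{v\in L}e^{-\pi\alpha|v|^2}=\alpha^{-3/2}\Theta(1/\alpha,L^*).
\end{equation}
Let
\[
\Gamma=\Z^3\cup(\Z+\tfrac12)^3,\qquad \Gamma^*=\{m\in\Z^3:m_1+m_2+m_3\text{ even}\}.
\]
A positive definite matrix $Q$ with $\det Q=4$ defines a lattice $(\Gamma,Q)$ of covolume one, whose dual is $(\Gamma^*,Q^{-1})$. The \emph{Bain path} is
\[
L_t=\bigl(\Gamma,\ (4/t)^{1/3}\diag(1,1,t)\bigr),\qquad 1\le t\le2 .
\]
Its endpoints are the body-centred and face-centred cubic lattices $L_1=\BCC$ and $L_2=\FCC$, and $L_t^*=L_{2/t}$. The squared minimum of $L_t$ is $S(t)=\frac14(t+2)(4/t)^{1/3}$. It increases from $1.1905\ldots$ to $1.2599\ldots$.

Our starting point is the following result, conjectured by Sarnak and Str\"ombergsson \cite{SS}.

\begin{theoremA}[Luo--Wei {\cite[Theorem 1.1]{LW}}]
The only minimizer of $\Theta(\alpha,\cdot)$ is $\FCC$ for $\alpha>1$ and $\BCC$ for $\alpha<1$. For $\alpha=1$ the minimizers are exactly $\FCC$ and $\BCC$.
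\end{theoremA}

By a \emph{mixture} we mean a nonzero positive measure $\mu$ on $(0,\infty)$ such that $\int e^{-3\max(\alpha,1/\alpha)}d\mu<\infty$. Its energy is
\[
\mathcal E_\mu(L)=\int\bigl(\Theta(\alpha,L)-\Theta(\alpha,\FCC)\bigr)\,d\mu(\alpha),
\]
which lies in $(-\infty,\infty]$ by Theorem A. By Bernstein's theorem, every finite energy $\sum_{v\ne0}f(|v|^2)$ with $f\neq0$ completely monotone has this form, up to an additive constant. Theorem A handles measures carried by $(0,1]$ or by $[1,\infty)$. As pointed out in \cite[Section 9.3]{LW}, it leaves the other measures undecided.

\subsection{Main results}
The first theorem compares theta functions at all scales at once.

\begin{theorem}[Simultaneous minima of 3D theta functions]\label{thm1}
For every lattice $L\subset\R^3$ of covolume one which is not on the Bain path, there is $t\in[1,2]$ such that
\[
\Theta(\alpha,L)>\Theta(\alpha,L_t)\qquad\text{for every }\alpha>0 .
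\]
\end{theorem}

The second theorem shows that no point of the path can be omitted.

\begin{theorem}[Minima of Gaussian mixtures]\label{thm2}
\leavevmode
\begin{itemize}
\item[(1)] For every mixture $\mu$, the minimum of $\mathcal E_\mu$ is attained, and every minimizer lies on the Bain path.
\item[(2)] For every $t\in[1,2]$ there is a mixture with at most two atoms whose only minimizer is $L_t$.
\end{itemize}
\end{theorem}

Thus a completely monotone potential may prefer a non-cubic lattice. The third theorem shows that this requires more than one length scale. We call $\omega:\R\to[0,\infty)$ \emph{unimodal} if it is nondecreasing to the left, and nonincreasing to the right, of some $\xi_0\in[-\infty,\infty]$.

\begin{theorem}[Minima of unimodal mixtures]\label{thm3}
Let $d\mu=\alpha^{-1/4}\omega(\log\alpha)\,d\alpha$ be a mixture with $\omega$ unimodal. Then
\[
\argmin_{|L|=1}\mathcal E_\mu(L)=
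\begin{cases}
\{\FCC\},&\mathcal E_\mu(\BCC)>0,\\
\{\BCC\},&\mathcal E_\mu(\BCC)<0,\\
\{\FCC,\BCC\},&\mathcal E_\mu(\BCC)=0.
\end{cases}
\]
\end{theorem}

The function
\begin{equation}\label{gap}
\Delta(\xi)=e^{3\xi/4}\bigl(\Theta(e^\xi,\BCC)-\Theta(e^\xi,\FCC)\bigr)
\end{equation}
is odd and is positive for $\xi>0$. The deciding quantity is
\[
\mathcal E_\mu(\BCC)=\int_0^\infty\Delta(\xi)\bigl(\omega(\xi)-\omega(-\xi)\bigr)\,d\xi .
\]

Theorem \ref{thm3} applies to $d\mu=\alpha^{s-1}e^{-\kappa_1\alpha-\kappa_2/\alpha}d\alpha$ for all $s\in\R$ and $\kappa_1,\kappa_2\ge0$, since $\omega$ is then log-concave. Several members of this family were settled recently, each by its own computer-assisted proof. For $\kappa_1=\kappa_2=0$ one obtains the completed Epstein zeta function, and the minimizer changes at $s=3/4$. This is due to Luo and Wei \cite{LW} for $s>3/2$, Sarnak and Str\"ombergsson \cite{SS} for $s=3/2$, Muratov and Novaga \cite{MN} for $s=1/2$, and Qiu, Cheng, Hao and Liu \cite{QCHL} for $0<s<3/2$. The case $s=1/2$, $\kappa_1=0$ is the Yukawa energy, for which Luo and Wei \cite{LWY} proved the FCC--BCC alternative and also located the transition. The family further contains the inverse multiquadrics, the exponential potential and all Mat\'ern kernels, at every density.

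In dimensions $2$, $4$, $8$ and $24$, one lattice minimizes the theta function at all scales; see \cite{Mon}, \cite{LW4} and \cite{CKMRV}. Theorem \ref{thm1} is the substitute for this property in dimension three. The lattices $L_t$ appear in Conway--Sloane \cite{CS94}, and their lattice sums were studied by Burrows, Cooper and Schwerdtfeger \cite{BCS}. B\'etermin and Petrache \cite{BP} studied theta minimization within the body-centred orthorhombic family. All results here concern Bravais lattices only.

\subsection{Proof strategy and context}
The linear programming method of Cohn and Kumar \cite{CK}, combined with Theorem A, shows that a lattice with too many short vectors is beaten at all scales by BCC. Selling reduction \cite{CS92} then shows that each remaining lattice, or its dual, has a nearly diagonal matrix $Q$. We remove the off-diagonal entries by an explicit deformation which does not depend on the scale. A second deformation, with fixed trace and determinant, leads to the Bain path. Along the path we use Hermite interpolation between the two endpoints.

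The proof of Theorem A in the preprint \cite{LW} is computer-assisted. We use no other result of that kind. The remaining numerical work consists of evaluations of elementary functions and rapidly convergent series. Decimal bounds are rounded in the safe direction.

\subsection{Outline of the paper}
Sections \ref{s2} and \ref{s3} carry out the reduction to nearly diagonal matrices. Section \ref{s4} treats diagonal matrices, and Section \ref{s5} the off-diagonal entries. The three theorems are proved in Section \ref{s6}. Appendix \ref{app} contains the estimates of the higher shells.

\section{Lattice geometry and short-vector exclusion}\label{s2}

We call $L$ \emph{admissible} if, in each of $L$ and $L^*$, any four nonzero vectors $w_i$ which are distinct up to sign satisfy
\begin{equation}\label{adm}
\sum_{i=1}^4\bigl(\tfrac32-|w_i|^2\bigr)_+^2\le0.42 .
\end{equation}
Both $\FCC$ and $\BCC$ are admissible. The main result of this section disposes of the lattices which are not.

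\begin{proposition}[Short-vector exclusion]\label{excl}
If $L$ is not admissible, then the conclusion of Theorem \ref{thm1} holds with $t=1$ or $t=2$.
\end{proposition}

Before the proof we fix coordinates.

\subsection{Selling coordinates and duality}
For $\det Q=4$, write
\[
Q=\begin{pmatrix}a&z&y\\z&b&x\\y&x&c\end{pmatrix},\qquad
P=Q^{-1}=\begin{pmatrix}A&Z&Y\\Z&B&X\\Y&X&C\end{pmatrix},
\]
and set
\[
\theta(Q;u)=\sum_{m\in\Gamma}e^{-uQ[m]},\qquad \theta^*(P;u)=\sum_{m\in\Gamma^*}e^{-uP[m]} .
\]
Then $\theta(Q;u)=(\pi/u)^{3/2}\theta^*(P;\pi^2/u)$. We also put
\[
S=\tfrac14(a+b+c),\qquad \varrho^2=x^2+y^2,\qquad \tau^2=\varrho^2+z^2,
\]
\[
\Pi=ab-z^2,\qquad \Xi=ax^2+by^2-2xyz\ge0 .
\]
The cofactor formulas give
\begin{equation}\label{cof}
4C=\Pi,\qquad 4Z=xy-cz,\qquad a=4(BC-X^2),\qquad c=(4+\Xi)/\Pi .
\end{equation}
The vectors
\[
v_0=\tfrac12(1,1,1),\quad v_1=\tfrac12(1,-1,-1),\quad v_2=\tfrac12(-1,1,-1),\quad v_3=\tfrac12(-1,-1,1)
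\]
form a superbase of $\Gamma$: they generate $\Gamma$ and have sum zero. Their squared lengths are $N_i=S+f_i$, where $f_i=\frac12(\pm x\pm y\pm z)$ with an even number of minus signs. Since $\sum f_i=0$ and $\sum f_i^2=\tau^2$,
\begin{equation}\label{fmax}
\tau/(2\sqrt3)\le\max f_i\le\sqrt3\,\tau/2,
\end{equation}
and the second largest $f_i$ is at most $\tau/2$.

We call $Q$ \emph{reduced} if $p_{ij}:=-v_i^TQv_j\ge0$ for $i\ne j$. By Selling's theorem \cite{CS92}, every three-dimensional lattice has an obtuse superbase, and hence a reduced matrix. Permuting the axes preserves this property.

\begin{lemma}[Choice between a lattice and its dual]\label{half}
A reduced matrix satisfies $|X|\le C$. One of $L$ and $L^*$ has a reduced matrix with $A,B,C\ge\frac12$.
\end{lemma}
\begin{proof}
The vectors $(\pm1,0,1)$, $(0,\pm1,-1)$ form a superbase of $\Gamma^*$. Up to a common sign, they are the Euclidean cross products $v_3\times v_1$, $v_0\times v_2$, $v_0\times v_1$, $v_3\times v_2$. We have
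\[
(v_i\times v_j)\cdot(v_i\times v_k)=-N_ip_{jk}-p_{ij}p_{ik}\le0 .
\]
So the four inner products of $(\pm1,0,1)$ with $(0,\pm1,-1)$ are nonpositive. Adding them in pairs gives $|X|\le C$.

Now let $C$ be the least of $A,B,C$, and suppose $C<\frac12$. The other two inner products are $C-A$ and $C-B$, so this superbase of $L^*$ is obtuse. Its pair sums are $\pm(0,0,2)$ and $\pm(1,\pm1,0)$. The numbers which replace $A,B,C$ for $L^*$ are therefore $c/4$ and $(a+b\pm2z)/4$. The last two equal $c/4+p_{03}$ and $c/4+p_{12}$, and $c/4\ge1/(4C)>\frac12$.
\end{proof}

\subsection{A third-moment bound}
We now prove Proposition \ref{excl}.

\begin{proof}
Put $\nu=\sum_{v\in L\setminus\{0\}}e^{-\pi|v|^2}\delta_{\pi|v|^2}$, so that $\Theta(1+\epsilon,L)-1=\int e^{-\epsilon s}d\nu(s)$. Let $\nu_{\mathrm B}$ be this measure for $\BCC$. Its first two atoms are at $s_1=3.74022\ldots$ and $s_2=4.98696\ldots$, and the first has mass $8e^{-s_1}<0.19$. By Appendix \ref{app},
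\begin{equation}\label{bcc}
\begin{gathered}
F:=\int d\nu_{\mathrm B}=0.231536\ldots,\qquad \int s\,d\nu_{\mathrm B}>0.9208,\\
\tfrac12\int(s-s_2)_+^2\,d\nu_{\mathrm B}<0.0082 .
\end{gathered}
\end{equation}
By \eqref{poisson} we may exchange $L$ and $L^*$. By Theorem A it then suffices to prove
\begin{equation}\label{lap}
\int e^{-\epsilon s}d\nu>\int e^{-\epsilon s}d\nu_{\mathrm B}\qquad(\epsilon>0).
\end{equation}
This is clear if $L$ has a nonzero vector with $\pi|v|^2\le2$, since $2e^{-2}>F$. So assume that neither $L$ nor $L^*$ has such a vector, and that \eqref{adm} fails in $L$.

Let $r=3\pi/2$. Among the four offending vectors, keep those with $y_i:=r-\pi|w_i|^2>0$; then $\sum y_i^2>0.42\pi^2$. Let $\nu_1$ be the part of $\nu$ coming from these $\pm w_i$, with mass $F_1$ and mean $\bar s$. The inequalities $e^y\ge e^2y^2/4$ and $e^y\ge ey$ give
\[
F_1=2e^{-r}\sum e^{y_i}>0.1375,\qquad F_1(r-\bar s)=2e^{-r}\sum y_ie^{y_i}>0.2024 .
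\]
Jensen's inequality gives $F_1\le8e^{-\bar s}$. Since $0.19(r-s_1)<0.1848$, it follows that $\bar s\le s_1$. If $F_1\ge F$, another use of Jensen's inequality proves \eqref{lap}. Otherwise choose a measure $\nu'$ of mass $F$ with $\nu_1\le\nu'\le\nu$. This is possible by Theorem A at $\alpha=1$.

With $s=\pi|v|^2$, the Fourier transform of $(s-2)(s-4)^2e^{-s}$ is $-q(s)e^{-s}$, where
\[
q(s)=s^3-\tfrac12s^2+\tfrac{33}4s+\tfrac{67}8>0\qquad(s\ge0).
\]
The first function is nonnegative on $L^*\setminus\{0\}$. Poisson summation therefore yields $\int q\,d\nu'\le\int q\,d\nu\le32-q(0)=23.625$. The tangents to $q$ at $3.7$ and $5.6$ show that
\[
q(s)\ge128.6+96.7(s-r)_+-45.62(r-s)_+ .
\]
Writing $I=\int(r-s)_+d\nu'>0.2024$, we obtain
\begin{equation}\label{mean}
\int s\,d\nu'\le rF-I+\frac{23.625-128.6F+45.62\,I}{96.7}<0.9207<\int s\,d\nu_{\mathrm B}.
\end{equation}

Let $D(\xi)=\int(\xi-s)_+\,d(\nu-\nu_{\mathrm B})(s)$. The difference in \eqref{lap} is $\epsilon^2\int D(\xi)e^{-\epsilon\xi}d\xi$. Clearly $D\ge0$ for $\xi\le s_1$. On $[s_1,s_2]$,
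\[
D(\xi)\ge F_1(\xi-\bar s)-0.19(\xi-s_1).
\]
This affine function is nonnegative at both endpoints and exceeds $0.0176$ at $r$. Hence $\int_{s_1}^{s_2}D>0.01$. For $\xi\ge s_2$, \eqref{mean} gives $D(\xi)\ge-\int(s-\xi)_+d\nu_{\mathrm B}$. By \eqref{bcc},
\[
\int D(\xi)e^{-\epsilon\xi}d\xi\ge e^{-\epsilon s_2}(0.01-0.0082)>0 .\qedhere
\]
\end{proof}

\section{Compact reduction}\label{s3}

This section locates the admissible lattices.

\begin{proposition}[Nearly diagonal representatives]\label{loc}
If $L$ is admissible, then $L$ or $L^*$ has a matrix $Q$ with
\begin{equation}\label{region}
\begin{gathered}
\tfrac12\le C\le\min(A,B),\qquad 2C<a\le b,\\
\tau<0.41,\qquad S<1.247,\qquad a\ge1.017+1.3\tau^2 .
\end{gathered}
\end{equation}
\end{proposition}

Fix a reduced $Q$ with $A,B,C\ge\frac12$, as in Lemma \ref{half}. Put
\[
n=\min(a,b,c),\qquad \sigma=\tfrac32-S,\qquad K=\sum_i\bigl(\tfrac32-N_i\bigr)_+^2\le0.42 .
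\]
By \eqref{adm}, the mean squared length of one, two or three nonzero vectors, distinct up to sign, is at least $0.85$, $1.04$ or $1.1258$, respectively. This holds in both lattices.

\begin{lemma}[First bounds]\label{first}
We have $\sqrt3\,\sigma+\tau/2\le\sqrt K$, $S<1.34$ and $\tau<0.75$. If $C\le B$, then $a>2C$. In particular $n>1$.
\end{lemma}
\begin{proof}
By \eqref{fmax}, the unit vector with entries $\sqrt3/4-f_i/(2\tau)$ is nonnegative. Pairing it with $(\sigma-f_i)_i$ gives the first inequality, which is trivial if $\tau=0$. Consequently
\begin{equation}\label{Slow}
S\ge1.1258+\tau/(2\sqrt3).
\end{equation}

Selling's formula reads $|v|^2=\sum_{i<j}p_{ij}(r_{ij}\cdot v)^2$, where $r_{ij}\in L^*$ sends $\sum k_lv_l$ to $k_i-k_j$. Taking traces gives $\sum p_{ij}|r_{ij}|^2=3$, which is Foster's identity for electrical networks. Also $\sum p_{ij}=2S$. For complementary indices, $2p_{ij}=4S-N_k-N_l-|v_k+v_l|^2$, so $p_{ij}\le p:=2S-1.688$. Let $g_1\ge g_2\ge g_3$ be the three largest of the numbers $(\frac32-|r_{ij}|^2)_+$. Then
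\[
3S-3\le p(g_1+g_2)+(2S-2p)g_3\le\sqrt{0.42}\,\sqrt{2p^2+(2S-2p)^2}.
\]
This fails at $S=1.34$, and the right side has slope less than $3$ in $S$. Hence $S<1.34$, and \eqref{Slow} gives $\tau<0.75$.

Suppose $C\le B$ and $a\le2C$. By \eqref{cof} and Lemma \ref{half}, $B-\frac12\le X^2/C\le C$. The dual vectors $(0,1,\pm1)$ have squared lengths $B+C\pm2X$, so $B\ge0.52$. The smaller of the two is at most
\[
\tfrac12+\Bigl(\sqrt C-\sqrt{B-\tfrac12}\Bigr)^2\le\tfrac12+\Bigl(\sqrt B-\sqrt{B-\tfrac12}\Bigr)^2<0.84,
\]
a contradiction. Permuting the axes gives $n>1$.
\end{proof}

\begin{lemma}[Trace bound]\label{trace}
Let $\widetilde S=S-\frac14(xyz)_-$ and $\kappa(\tau)=2+\tau^2+\tau^4/8$. Then
\begin{equation}\label{tr}
4\widetilde S\le n+2+\kappa(\tau)/n .
\end{equation}
If $n\ge1.3$, then $4\widetilde S\le3.3+\kappa(\tau_1)/1.3$, where $\tau_1=\max(\tau,0.41)$.
\end{lemma}
\begin{proof}
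Order the axes so that $a=n$ and $C\le B$. The numbers $\Pi/a$ and $4/\Pi$ are at most $2$ and have product $4/a$. So their sum is at most $2+2/a$. By \eqref{cof},
\[
4S=a+\frac\Pi a+\frac4\Pi+\frac{z^2}a+\frac\Xi\Pi,\qquad
\frac\Xi\Pi\le\frac{b\varrho^2}\Pi+(xyz)_-,\qquad \frac b\Pi\le\frac{1+z^2/2}a .
\]
Since $z^2\varrho^2\le\tau^4/4$, this proves \eqref{tr}.

The second claim follows by convexity in $n$ once $n\le\kappa(\tau_1)/1.3$. If this failed, then $3n\le4S<n+3.3+|xyz|$. That would give $2\kappa(\tau_1)/1.3<3.3+\tau_1^3/\sqrt{27}$, which is false on $[0.41,0.75]$.
\end{proof}

We now prove Proposition \ref{loc}.

\begin{proof}
Suppose first that $\tau\ge0.41$, and put $\eta=\frac32-\widetilde S+\tau/(2\sqrt3)$. We claim that
\begin{equation}\label{eta}
\sqrt3\,\eta\le\sqrt K .
\end{equation}
For $xyz\ge0$ this is Lemma \ref{first}. For $xyz<0$ we have $\max f_i\le\tau/\sqrt2$. The unit vector with entries $1/\sqrt6-f_i/(\sqrt3\tau)$ is then nonnegative, so $\sqrt{8/3}\,\sigma+\tau/\sqrt3\le\sqrt K$. By \eqref{Slow} and $|xyz|\le\tau^3/\sqrt{27}$, the left side exceeds $\sqrt3\eta$ by at least $0.1059\tau-0.0371-\tau^3/12$. This concave function is positive at $0.41$ and $0.75$, which proves \eqref{eta}.

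The concave function $\frac32+\tau/(2\sqrt3)-\frac14(3.3+\kappa(\tau)/1.3)$ exceeds $0.375$ at the same two points. If $n\ge1.3$, Lemma \ref{trace} gives $\eta>0.375$, contradicting \eqref{eta}. If $n=1.3-h$ with $0<h<0.3$, then \eqref{tr} gives $\eta>0.375-0.251h$. By \eqref{fmax} and \eqref{Slow}, the largest $N_i$ exceeds $1.3625$, so it contributes less than $0.019$ to $K$. Replace this $v_i$ by the axis vector of squared length $n$. Then \eqref{adm} gives
\[
0.42\ge3(0.375-0.251h)^2-0.019+(0.2+h)^2>0.43 .
\]
This contradiction proves $\tau<0.41$.

Next apply \eqref{adm} to the same axis vector and the three shortest $v_i$. For these three, $\frac14-f_i>0$, and therefore
\[
(\sigma-f_i)_+^2\ge(\tfrac14-f_i)^2-2(\tfrac14-f_i)(S-\tfrac54).
\]
With $f=\max f_i$, the three right sides add up to
\[
\tfrac3{16}+\tau^2+f(\tfrac12-f)-2(\tfrac34+f)(S-\tfrac54).
\]
On the interval \eqref{fmax} we have $f(\frac12-f)\ge0.26\tau^2$, by concavity. Hence
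\begin{equation}\label{ell}
(\tfrac32-n)_+^2+1.26\tau^2\le0.2325+2.22\,(S-\tfrac54)_+ .
\end{equation}
If $n\ge1.3$, Lemma \ref{trace} gives $S<1.246$. If $n<1.3$, then \eqref{tr} and \eqref{ell} give
\[
4n(S-\tfrac54)\le(\tfrac32-n)^2+1.13\tau^2-\tfrac14\le-0.0175+2.22\,(S-\tfrac54)_+ ,
\]
and so $S<1.247$. Now \eqref{ell} yields
\[
n\ge\tfrac32-\sqrt{0.2325-1.26\tau^2}\ge1.017+1.3\tau^2 .
\]
Finally, order the axes so that $C\le\min(A,B)$ and $a\le b$, and use Lemma \ref{first}.
\end{proof}

\section{Comparison of orthorhombic lattices}\label{s4}

For diagonal matrices, the required point of the Bain path is the one with the same trace.

\begin{proposition}[Diagonal comparison]\label{diag}
Let $0<a\le b\le c$, $abc=4$ and $a+b+c=4S(t)\le5$. Then
\[
\theta(\diag(a,b,c);u)\ge\Theta(u/\pi,L_t)\qquad(u>0),
\]
and the inequality is strict unless $a=b$.
\end{proposition}

By the arithmetic--geometric mean inequality, such triples satisfy
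\begin{equation}\label{shape}
a\ge1,\qquad c\le2.44,\qquad c/b\le1.91,\qquad c/a\le2.17,\qquad a/b+a/c\ge1 .
\end{equation}
For the fourth bound, use $(a+c)^2/(ac)\le b(5-b)^2/4\le125/27$. We shall use $\varphi(q)=\sum_{k\in\Z}q^{k^2}$ and $\psi(q)=\sum_{k\ge0}q^{k(k+1)/2}$. Jacobi's product formulas give
\begin{equation}\label{lambert}
\log\varphi(q)=\sum_{k\ge1\text{ odd}}\frac{2q^k}{k(1+q^k)},\qquad \log\psi(q)=\sum_{k\ge1}\frac{q^k}{k(1+q^k)} .
\end{equation}

\begin{proof}
The ordered triples $(n_1,n_2,n_3)=(a,b,c)$ with a given sum and product are parametrized by $\beta=ab+bc+ca$. This parameter ranges over an interval, and $a=b$ at its left end. We show that $\theta$ has positive $\beta$-derivative whenever $a<b<c$. Differentiating the cubic with roots $n_j$ gives, for smooth $g$,
\[
\frac d{d\beta}\sum_j g(n_j)=-[n_1,n_2,n_3]\bigl(ng'(n)\bigr),
\]
where the bracket is the second divided difference.

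\emph{Case 1: $ua\ge2.8$.} We have
\[
\theta=\prod_j\varphi(e^{-un_j})+8e^{-uS}\prod_j\psi(e^{-2un_j}).
\]
The function $-s\frac d{ds}(e^s+1)^{-1}=s/(4\cosh^2(s/2))$ is strictly convex for $s\ge2.8$. By \eqref{lambert}, both products have positive logarithmic derivative.

\emph{Case 2: $ua<2.8$.} Put $y_j=\pi^2/(un_j)$. By \eqref{shape},
\[
y_1>3.52,\qquad y_3>1.62,\qquad y_2+y_3\ge y_1,\qquad y_3\le y_2\le1.91y_3 .
\]
By Poisson summation, $\theta$ is a constant multiple of $T_0+T_1$, where
\[
T_0=\prod_j\varphi(e^{-4y_j}),\qquad T_1=4e^{-y_1-y_2-y_3}\,\Psi\sum_j\chi(y_j),\qquad \Psi=\prod_j\psi(e^{-8y_j}),
\]
and $\chi(y)=e^y\varphi(e^{-4y})/\psi(e^{-8y})=e^y+2e^{-3y}-e^{-7y}-\cdots$. Let a dot denote the derivative along our curve with respect to $y_1+y_2+y_3=\pi^2\beta/(4u)$. The derivative of $\sum g(y_j)$ is now $[y_1,y_2,y_3](y^2g'(y))$. For $g=e^{-ky}$, the Hermite--Genocchi formula turns this into
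\[
-\tfrac k2\langle h(ky)\rangle,\qquad h(s)=(s^2-4s+2)e^{-s},
\]
where $\langle\cdot\rangle$ is the mean over uniformly distributed convex combinations $y$ of the $y_j$. The function $h$ is positive and decreasing for $s\ge4.8$, and convex for $s\ge6$. Since $T_0<1.0093$, expanding \eqref{lambert} gives
\[
\dot T_0\ge-\tfrac43\cdot1.01\sum_jh(4y_j),\qquad \dot\Psi/\Psi\ge-0.0012 .
\]

Let $h_k$ denote the complete symmetric polynomial of degree $k$. The leading term $e^y$ of $\chi$ contributes to $\dot T_1/(4e^{-y_1-y_2-y_3}\Psi)$ the amount
\[
M=[y_1,y_2,y_3](y^2e^y)-\sum_je^{y_j}=\sum_{k\ge0}\frac{h_k(y_1,y_2,y_3)-\sum_jy_j^k}{k!}.
\]
We have $h_i(y_2,y_3)\ge(i+1)(y_1/2)^i$. So for $k\ge1$ the numerator is at least
\[
y_1^k\sum_{i=1}^{k-1}(i+1)2^{-i}=y_1^k\bigl(3-(k+2)2^{1-k}\bigr).
\]
Hence $M\ge3e^{y_1}-(y_1+4)e^{y_1/2}-1>1.67e^{y_1}$. The other terms of $\chi$ contribute more than $-0.2$, and $\dot\Psi$ contributes more than $-0.004e^{y_1}$. Thus $\dot T_1\ge4\cdot1.66\,e^{-y_2-y_3}$.

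Finally, $y_2+y_3$ is at most each of $2y_1$, $2y_2$ and $2.91y_3$. Maximizing in one variable, over $y_1\ge3.52$, $y_2\ge1.76$ and $y_3\ge1.62$, gives
\[
e^{y_2+y_3}\sum_jh(4y_j)\le0.13+0.70+4.08=4.91 .
\]
As $1.01\cdot4.91/3<1.66$, we conclude that $\dot T_0+\dot T_1>0$.
\end{proof}

\section{Local comparison near the orthorhombic lattices}\label{s5}

Throughout this section $Q$ satisfies \eqref{region} and $\tau>0$. Put
\[
\delta_1=X^2/C,\quad \delta_2=Y^2/C,\quad \delta=\delta_1+\delta_2,\quad A_1=A-\delta_2=b/\Pi,\quad B_1=B-\delta_1=a/\Pi .
\]
Then $A_1\ge B_1>\frac12$ and $A_1B_1=1/(4C)+(z/\Pi)^2$. Let $\epsilon\in[0,B_1)$ be the least nonnegative number for which
\[
P_2=\diag(A_1-\epsilon,\ B_1-\epsilon,\ C+\epsilon)
\]
has determinant $\frac14$. Set $S'=\frac14\operatorname{tr}P_2^{-1}$. Lemma \ref{target} shows that $S'\le S$, so $S'=S(t)$ for a unique $t\in[1,2]$. The two results of this section treat the two sides of the self-dual scale.

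\begin{proposition}[Direct comparison]\label{primal}
For $u\ge\pi$ we have $\theta(Q;u)>\Theta(u/\pi,L_t)$.
\end{proposition}

\begin{proposition}[Dual comparison]\label{dual}
For $u\ge\pi$ we have $\theta^*(P;u)>\theta^*(P_2;u)$.
\end{proposition}

\subsection{The comparison lattice}
The inequality $C\le B$ gives $c\ge b-z^2/a$, hence $a+2b\le5+z^2/a$. With \eqref{region} this yields
\begin{equation}\label{ab}
a\le b\le2,\qquad a+2b\le5.14,\qquad 2\le\Pi\le2.94 .
\end{equation}
Let $\lambda_1\le\lambda_2$ be the eigenvalues of the upper left $2\times2$ block of $Q$. The cofactor formulas give $X^2+Y^2\le\lambda_2^2\varrho^2/16$, so $\delta\le\lambda_2\varrho^2/(4\lambda_1)$. The triple $(\lambda_1,\lambda_2,4/\Pi)$ has product $4$ and sum at most $5$. By \eqref{shape},
\begin{equation}\label{delta}
\delta\le0.543\varrho^2<0.0913 .
\end{equation}

\begin{lemma}[Size of the deformation]\label{target}
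We have
\[
\epsilon<0.08,\qquad (z/\Pi)^2\ge0.414\,\epsilon(1+3.5\epsilon),\qquad 0\le S-S'\le\Xi/8+0.354z^2 .
\]
\end{lemma}
\begin{proof}
For $0\le s\le\epsilon$ we have $(A_1-s)(B_1-s)\ge1/(4(C+s))$. Equivalently,
\[
(z/\Pi)^2\ge sJ(s),\qquad J(s)=A_1+B_1-s-\frac1{4C(C+s)},
\]
with equality at $s=\epsilon$. The mean inequality and $C\ge\frac12$ give $J(s)\ge s+g(C+s)$, where $g(w)=w^{-1/2}-1/(2w)$. This function is increasing and concave on $[\frac12,1]$. Hence $J(s)\ge0.414+1.45s$ for $s\le\min(\epsilon,0.08)$. Since $|z|/\Pi<0.205$, the first two claims follow.

Write $J=J(\epsilon)$. The number $S'$ is the second elementary symmetric function of the entries of $P_2$. A direct calculation gives
\[
S-S'=\frac\Xi{4\Pi}+\epsilon(2C+\epsilon-J),\qquad z^2=16C^2\epsilon J .
\]
The quotient $(2C+\epsilon-J)/(16C^2J)$ decreases in $J$. At $J=0.414+1.45\epsilon$ it decreases in $C\ge\frac12$. So it is at most $0.586/1.656<0.354$. On the other hand, $a+b\le5-1/C$ gives $4CJ\le5-1.86/C\le8C^2$. Thus $J\le2C$ and $S\ge S'$.
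\end{proof}

\subsection{The direct sum}
The off-diagonal entries spread the four numbers $N_i$, which raises the energy. They also make $abc$ larger than $4$, which lowers it. We measure these effects by
\[
\ell=\frac1\pi\log\Bigl(\frac14\sum_ie^{-\pi f_i}\Bigr),\qquad d=\log\frac{abc}4>0 .
\]

\begin{lemma}[Gain on the first shell]\label{gain}
We have $\ell\ge S-S'$ and $\ell\ge0.65\,d$.
\end{lemma}
\begin{proof}
Let a tilde denote multiplication by $\pi/2$, and put $T=\tanh\tilde z$. Since $\cosh\sqrt s$ is convex in $s$,
\begin{align*}
e^{\pi\ell}&=\cosh\tilde z\,\Bigl(\frac{1+T}2\cosh(\tilde x-\tilde y)+\frac{1-T}2\cosh(\tilde x+\tilde y)\Bigr)\\
&\ge\cosh\tilde z\,\cosh\sqrt{\tilde x^2+\tilde y^2-2(T\tilde x\tilde y)_+}\,.
\end{align*}
For $|s|\le0.41$ we have $\pi^{-1}\log\cosh(\pi s/2)\ge0.368s^2$. Hence
\[
\ell\ge0.368\bigl(\tau^2-\pi(xyz)_+\bigr).
\]
Also $d=\log(1+z^2/\Pi)+\log(1+\Xi/4)\le z^2/2+\Xi/4$. By Lemma \ref{target}, the two claims follow from
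\begin{equation}\label{cubic}
\mu_1x^2+\mu_2y^2+\mu_3z^2\ge k|xyz|
\end{equation}
with the following two sets of coefficients:
\[
\begin{array}{cccc|cc}
\mu_1&\mu_2&\mu_3&k&\text{lower bound for }\mu_1\mu_2&z_0\\\hline
0.368-a/8&0.368-b/8&0.014&0.91&0.023&0.33\\
0.368-0.1625a&0.368-0.1625b&0.043&0.84&0.0078&0.21
\end{array}
\]
The product $\mu_1\mu_2$ is log-concave and decreasing in $a$ and $b$. By \eqref{ab}, its lower bound need only be checked at $(a,b)=(1.14,2)$ and at $a=b=5.14/3$.

In both rows, $kz_0\le2\sqrt{\mu_1\mu_2}$ and $k(0.41-z_0)^2\le4\mu_3z_0$. The first condition gives $\mu_1x^2+\mu_2y^2\ge kz_0|xy|$. For $|z|\ge z_0$, the second gives
\[
k(|z|-z_0)|xy|\le0.41k(|z|-z_0)(0.41-|z|)\le\frac{k(0.41-z_0)^2}{4z_0}z^2\le\mu_3z^2 .
\]
This proves \eqref{cubic}.
\end{proof}

We next estimate the other shells. For $\bar d\ge0$ and $\frac34(4e^{\bar d})^{1/3}\le\bar S\le1.247$, there is a unique matrix $D=\diag(\bar a,\bar a,\bar c)$ with $\bar a\le\bar c$, trace $4\bar S$ and determinant $4e^{\bar d}$. Define $W(\bar S,\bar d)=\theta(D;u)-8e^{-u\bar S}$.

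\begin{lemma}[Loss on the other shells]\label{loss}
For $u\ge\pi$ and $\bar a<\bar c$,
\[
\partial_{\bar S}W=8ue^{-u\bar S}p,\qquad \partial_{\bar d}W=-8ue^{-u\bar S}q,\qquad 0\le q\le0.65\min(1,p).
\]
\end{lemma}
\begin{proof}
We omit the bars. Here $a\ge1.28$ and $4^{1/3}\le c\le2.44$. Let $G_j=\sum m_j^2e^{-uD[m]}$, summed over $m\in\Gamma\setminus\{\pm v_i\}$. The chain rule gives the stated derivatives with
\[
q=\frac{e^{uS}}8\cdot\frac{ac\,(G_1-G_3)}{c-a},\qquad \frac p4=\frac qc-\frac{e^{uS}}8G_3 .
\]
By Lemma \ref{A1},
\begin{equation}\label{G}
1\le\frac{G_1-G_3}{2(e^{-ua}-e^{-uc})}\le1.042,\qquad G_3\le2.22e^{-uc}.
\end{equation}

Put $h=c-a\le1.16$. By \eqref{G}, the inequality $q\le0.65p$ follows from $a(2.6-c)(e^{uh}-1)/h\ge2.89$. The left side is at least $1.28\pi e^{\pi h/2}(2.8-2h)/3$. This log-concave function exceeds $3.7$ at $h=0$ and at $h=1.16$.

For the other bound, put $\lambda=(a-S)/(c-S)\in(0,1)$ and $s=2\lambda/(1+\lambda)$. Maximizing over $u$, and using $-\log\lambda\ge2(1-\lambda)/(1+\lambda)$, we find
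\begin{align*}
\frac{ac}4\cdot\frac{e^{-u(a-S)}-e^{-u(c-S)}}{c-a}
&\le\frac S2\cdot\frac{(1+3\lambda)(1+\lambda)}{1+2\lambda}\,\lambda^{\lambda/(1-\lambda)}\\
&\le\frac S2\cdot\frac{4(1+s)e^{-s}}{4-s^2}\le\frac S2 .
\end{align*}
The last step uses $e^s\ge1+s+s^2/2+s^3/6$ and $s\le1$. Therefore $q\le1.042\cdot1.247/2<0.65$.
\end{proof}

We now prove Proposition \ref{primal}.

\begin{proof}
Apply Jensen's inequality on each orbit of $\Gamma$ under the coordinate sign changes, except the orbit $\{\pm v_i\}$. It is strict on some orbit because $\tau>0$. On $\{\pm v_i\}$ use $\frac14\sum e^{-uf_i}\ge e^{u\ell}$. Then apply Proposition \ref{diag} to $e^{-d/3}\diag(a,b,c)$. We obtain
\[
\theta(Q;u)>\theta(\diag(a,b,c);u)+8e^{-uS}(e^{u\ell}-1)\ge8e^{-uS+u\ell}+W(S,d).
\]
For $0\le s\le1$ let $S_s=S'+s(S-S')$ and $H(s)=8e^{-uS_s+su\ell}+W(S_s,sd)$. Then $H(0)=\Theta(u/\pi,L_t)$, and $H(1)$ is the right side above. By strict convexity of $e^{\bar d/3}$, Lemma \ref{loss} applies for $0<s<1$. Together with Lemma \ref{gain} it gives
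\[
\frac{H'(s)}{8ue^{-uS_s}}\ge\ell-(1-p)(S-S')-qd\ge\ell-(1-p)_+\ell-\min(1,p)\,\ell=0 .\qedhere
\]
\end{proof}

\subsection{The dual sum}
The next lemma reduces the dual comparison to $u=\pi$.

\begin{lemma}[Continuation in the scale]\label{cont}
Let $\beta,\lambda_j\ge0$ and $g=\beta+\sum_j(e^{\lambda_j}-1)\le2$. If $\sum_{i=1}^3(\cosh y_i-1)\ge g$, then
\[
\sum_{i=1}^3(\cosh ky_i-1)\ge k\beta+\sum_j(e^{k\lambda_j}-1)\qquad(k\ge1).
\]
\end{lemma}
\begin{proof}
Assume $g>0$, and put $\lambda=\log(1+g)$ and $\gamma=\operatorname{arcosh}(1+g/3)$. The function $s\mapsto(1+s)^k-1$ is superadditive, so the right side is at most $e^{k\lambda}-1$. The function $s\mapsto\cosh(k\operatorname{arcosh}s)$ is convex, so the left side is at least $3(\cosh k\gamma-1)$. These two bounds agree at $k=1$. Since $g\le2$ implies $\gamma\ge\lambda$, their logarithmic derivatives satisfy
\[
\gamma\coth(k\gamma/2)\ge\lambda\coth(k\lambda/2)\ge\lambda/(1-e^{-k\lambda}).\qedhere
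\]
\end{proof}

We now prove Proposition \ref{dual}.

\begin{proof}
Keep the twelve vectors with $|m|^2=2$ exactly. On the other sign orbits of $\Gamma^*$, apply Jensen's inequality and then Lemma \ref{A2}. This gives
\[
\tfrac14\bigl(\theta^*(P;u)-\theta^*(P_2;u)\bigr)>e^{-u(B+C)}b_1+e^{-u(A+C)}b_2+e^{-u(A+B)}b_3,
\]
where
\begin{gather*}
b_1=\cosh2uX-e^{u\delta_1}-0.2u\delta_1,\qquad b_2=\cosh2uY-e^{u\delta_2}-0.2u\delta_2,\\
b_3=\cosh2uZ-e^{u(\delta+2\epsilon)}-0.108\,\frac u\pi(e^{4\pi\epsilon}-1).
\end{gather*}
Since $C\le\min(A,B)$, it suffices to show that $b_1$, $b_2$ and $b_1+b_2+b_3$ are nonnegative. We do this for $u=\pi$. The quantities $g$ which occur are less than $1.8$, so Lemma \ref{cont} then covers all $u\ge\pi$.

As $C\ge\frac12$, we have $\cosh2\pi X-1\ge\pi^2\delta_1$. By \eqref{delta} this gives $b_1\ge0$, and likewise $b_2\ge0$. For the sum, put
\[
V=\pi\delta,\qquad E=e^{2\pi\epsilon}-1,\qquad \zeta=2\pi|z|/\Pi,\qquad s=\zeta^2,\qquad \beta=0.41^2-s/\pi^2 .
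\]
Then $\varrho^2\le\beta$ and $s<1.66$. By \eqref{delta} and Lemma \ref{target},
\[
V\le1.71\beta<0.288,\qquad E\le0.391s<0.65 .
\]
The identity $Z=XY/C-z/\Pi$ gives $2\pi|Z|\ge\zeta-V$, while \eqref{cof} gives $2\pi|Z|\ge\zeta-\pi\beta/4$. Set $U=\min(V,\zeta,\pi\beta/4)$. Then
\[
\cosh2\pi Z\ge\cosh(\zeta-U)\ge\cosh\zeta-U\sinh\zeta+U^2/2 .
\]
Using $e^V-1\le V+0.552V^2$, we also obtain
\[
b_1+b_2+b_3\ge\cosh2\pi Z-1-1.216E-0.108E^2+(0.94-E)V-1.47V^2 .
\]
We may replace $V$ by $U$ in the last two terms, because
\[
0.94-E\ge0.29+3.8\beta\ge1.47(V+U).
\]
Therefore
\[
b_1+b_2+b_3\ge0.024s+0.025s^2-U(\sinh\zeta+E+0.97U-0.94).
\]
In our range, $U\le0.133-0.079s$ and $\sinh\zeta\le0.35+0.85s$. So the last bracket is at most $1.17s-0.46$. If this number is negative, we are done. Otherwise the right side is at least
\[
0.11743s^2-0.16795s+0.06118,
\]
which is positive because its discriminant is negative.
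\end{proof}

\section{Global comparison and consequences}\label{s6}

We first assemble the proofs of Theorems \ref{thm1} and \ref{thm2}. Theorem \ref{thm3} needs one more estimate, along the Bain path.

\subsection{Assembly of the theta comparison}

\begin{proof}[Proof of Theorem \ref{thm1}]
The assertion is invariant under duality. By Propositions \ref{excl} and \ref{loc}, we may assume that $L=(\Gamma,Q)$ with $Q$ as in \eqref{region}. If $\tau=0$, apply Proposition \ref{diag}. If $\tau>0$, take $t$ as in Section \ref{s5}. Proposition \ref{primal} covers $\alpha\ge1$. For $\alpha\le1$, Poisson summation and Propositions \ref{dual} and \ref{diag} give
\[
\Theta(\alpha,L)>\theta(P_2^{-1};\pi\alpha)\ge\Theta(\alpha,L_t).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
By dominated convergence, $\mathcal E_\mu(L_t)$ is finite and continuous in $t$. Integrating Theorem \ref{thm1} proves (1).

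In (2), the endpoints are covered by Theorem A. Let $t_0$ be interior to a compact interval $I\subset(1,2)$. Put $G(t)=\Theta(\alpha,L_t)-1$ and $H(t)=\Theta(\alpha,L_t^*)-1=G(2/t)$. On $I$, both $L_t$ and $L_t^*$ have exactly eight shortest vectors. As $\alpha\to\infty$, therefore, $G\sim8e^{-\pi\alpha S(t)}$ and $H\sim8e^{-\pi\alpha S(2/t)}$ uniformly on $I$, together with two derivatives. So for large $\alpha$ the function
\[
G(t)/|G'(t_0)|+H(t)/|H'(t_0)|
\]
is strictly convex on $I$ and is critical at $t_0$. Its value at $t_0$ tends to $0$. Outside $I$ it tends to infinity uniformly, since $G\ge8e^{-\pi\alpha S(t)}$, $H\ge8e^{-\pi\alpha S(2/t)}$, and $S$ is strictly increasing. By \eqref{poisson}, this function is $\mathcal E_\mu(L_t)$ plus a constant, for a mixture with atoms at $\alpha$ and $1/\alpha$. Now apply (1).
\end{proof}

\subsection{The fourth variation along the Bain path}
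Put $r_1=\frac13\log2$ and
\[
\Phi(r,\xi)=e^{3\xi/4}\Theta(e^\xi,L_t),\qquad t=e^{3r},\quad 0\le r\le r_1 .
\]
By duality, $\Phi(r,\xi)=\Phi(r_1-r,-\xi)$. Recall $\Delta$ from \eqref{gap}.

\begin{lemma}[Fourth variation]\label{fourth}
Let $\xi_*=\log(10/\pi)$. There are functions $g,R\ge0$ on $[0,\infty)$ such that
\[
\partial_r^4\Phi(r,\pm\xi)>g(\xi)-R(\xi)\Delta(\xi),\qquad \int_0^\infty g>2\int_0^\infty R\Delta .
\]
On $[0,\xi_*]$ we have $g>0$ and $R=0$. On $(\xi_*,\infty)$ we have $g=0$, and $R$ is strictly increasing.
\end{lemma}
\begin{proof}
Let $u=\pi e^\xi\ge\pi$. For a nonzero vector $v$ of $L_t$, put $s=u|v|^2$ and $p=\partial_rs/s\in[-1,2]$. Since $\partial_r^2s=\partial_rs+2s$, we find $\partial_r^4e^{-s}=s^2e^{-s}\mathcal P(s,p)$, where
\[
\mathcal P(s,p)=s^2p^4-6sp^2(p+2)+15p^2+20p+12-(5p+6)/s .
\]
Completing the square in $sp^2$ shows that $\mathcal P>-37$ for $s\ge8$. On the horizontal plane $p=-1$, and on the vertical axis $p=2$. In both cases $\mathcal P=p^4(s^2-6s+7-1/s)$, which is positive for $s\ge4.9$.

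Let $u\le10$. The eight vectors $\pm v_i$ have $s=uS(t)\in[3.7,12.6]$ and $p\in[0,\frac12]$. The four vectors $(\pm1,0,0)$, $(0,\pm1,0)$ have exponent $\hat s=s+s(1-2p)/3$. These twelve vectors contribute $8s^2e^{-s}\mathcal Q$, where
\[
\mathcal Q=\mathcal P(s,p)+\tfrac12e^{s-\hat s}(\hat s/s)^2\,\mathcal P(\hat s,-1).
\]
We claim that $\mathcal Q\ge2$. In this range $\mathcal P$ is concave in $p$. For $s\le5$, its values at $p=0$ and $p=\frac12$ exceed $6$. The second term then exceeds $-1$, because $\hat s^2\mathcal P(\hat s,-1)\ge-25$. For $s\ge5$ we use $e^{s-\hat s}\ge(3p-1)_+$ to obtain
\[
\mathcal Q\ge\mathcal P(s,p)+\tfrac12(3p-1)_+(s^2-6s+6).
\]
It suffices to check $p=0,\frac13,\frac12$. There the right side is, respectively,
\[
12-\frac6s,\qquad \frac{s^2}{81}-\frac{14s}9+\frac{61}3-\frac{23}{3s},\qquad \frac{5s^2}{16}-\frac{21s}4+\frac{109}4-\frac{17}{2s}.
\]
All three exceed $2$ on $[5,12.6]$, which proves the claim.

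The other horizontal and vertical vectors contribute positively. By Lemma \ref{A3}, the remaining vectors contribute more than $-8s^2e^{-s}$. Hence we may take $g=8\bar s^2e^{-\bar s}$ with $\bar s=2^{1/3}u$, and
\[
\int g\ge8\int_{3.96}^{12.5}se^{-s}ds>0.7 .
\]

Let $u>10$ and $\sigma=uS(1)$. Only the vectors $\pm v_i$ and those of Lemma \ref{A3} can contribute negatively. Thus $\partial_r^4\Theta>-300\sigma^2e^{-\sigma}$. The first shells of the two cubic lattices give
\[
2e^{-\sigma}\le\Theta(u/\pi,\BCC)-\Theta(u/\pi,\FCC)\le8e^{-\sigma}.
\]
So we may take $R=150\sigma^2$, and
\[
\int R\Delta\le1200\int_{11.9}^\infty(\sigma/3.74)^{3/4}\sigma e^{-\sigma}d\sigma<0.3 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
By Theorem \ref{thm2}, we only have to exclude $0<r<r_1$. By duality, assume $\xi_0\in[0,\infty]$. The function $\omega$ is a superposition of indicator functions of intervals $(\xi_1,\xi_2)$ with $\xi_1\le\xi_0\le\xi_2$. It therefore suffices to find $\lambda'\in[0,1]$ such that
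\[
\Psi(\xi)=\Phi(r,\xi)-\lambda'\Phi(r_1,\xi)-(1-\lambda')\Phi(0,\xi)
\]
has positive integral over every nonempty interval of this kind.

Cubic symmetry gives $\partial_r\Phi=0$ at $r=0$ and $r=r_1$. Put
\[
\lambda=3(r/r_1)^2-2(r/r_1)^3,\qquad \Lambda=r^2(r_1-r)^2/24 .
\]
Extend $k=g-R\Delta$ to an even function. Cubic Hermite interpolation and Lemma \ref{fourth} give
\begin{equation}\label{herm}
\Psi>\Lambda k+(\lambda'-\lambda)\Delta .
\end{equation}
Let $N=\int_0^\infty R\Delta$. On $[0,\infty)$ the function $k$ changes sign once, from positive to negative, and has positive integral. Hence $\int_0^\xi k>0$ for all $\xi>0$. If $\int_{\xi_0}^\infty g>N$, the same argument gives $\int_{\xi_0}^\xi k>0$ for $\xi>\xi_0$, and $\lambda'=\lambda$ works.

Otherwise $\int_0^{\xi_0}g>N$. Set
\[
\bar R=\int_{\xi_0}^\infty R\Delta\Big/\int_{\xi_0}^\infty\Delta,\qquad \lambda'=\min(1,\lambda+\Lambda\bar R),
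\]
with $\lambda'=1$ if $\xi_0=\infty$. If $\lambda'=1$, then $\Psi>0$ on $[0,\infty)$ by Theorem A. If $\lambda'<1$, then $\Psi>\Lambda(\bar R-R)\Delta$ there. Since $R$ is nondecreasing, in both cases $\Psi>0$ on $[0,\xi_0)$ and $\int_{\xi_0}^{\xi_2}\Psi>0$ for $\xi_2>\xi_0$. Finally, let $\xi_1<0$. As $\Delta$ is odd, $\int_{\xi_1}^{\xi_0}\Delta\ge-\int_{\xi_0}^\infty\Delta$. So \eqref{herm} gives
\[
\int_{\xi_1}^{\xi_0}\Psi\ge\Lambda\Bigl(\int_0^{\xi_0}k-\int_{\xi_0}^\infty R\Delta\Bigr)=\Lambda\Bigl(\int_0^{\xi_0}g-N\Bigr)>0 .\qedhere
\]
\end{proof}

\appendix
\section{Verification of the shell estimates}\label{app}

The lattice $\BCC$ has $8,6,12,24,8,6$ vectors with $\pi|v|^2=ns_2/4$ for $n=3,4,8,11,12,16$. The corresponding atoms of $\nu_{\mathrm B}$ have masses
\[
0.18998996,\quad0.04095800,\quad0.00055919,\quad0.00002656,\quad0.00000254,\quad0.00000001
\]
to eight decimals. The other shells have $n\ge19$ and at most $18n$ vectors each. They change each integral in \eqref{bcc} by less than $10^{-5}$, and the mass by less than $10^{-7}$. This proves \eqref{bcc}.

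\begin{lemma}[Tetragonal tails]\label{A1}
The estimates \eqref{G} hold.
\end{lemma}
\begin{proof}
Put $\xi=e^{-ua}<0.018$ and $\eta=e^{-uc}<0.0069$, and note that $e^{-uS}<0.0238$. Exchanging $m_1$ and $m_3$ gives
\[
G_1-G_3=\sum_{k=m_1^2-m_3^2>0}k\,\xi^{m_2^2+m_3^2}\eta^{m_3^2}(\xi^k-\eta^k).
\]
Divide by $2(\xi-\eta)$. The terms with $k=1$ give $\varphi(\xi)\in[1,1.0361]$. Those with $k=2$ give $8e^{-uS}\psi(\xi^2)(\xi+\eta)<0.0048$. By $\xi^k-\eta^k\le k\xi^{k-1}(\xi-\eta)$, those with $k\ge3$ give less than $0.0002$.

Separating integer and half-integer vectors, and using $S+2a-c\ge1.37$, we also find
\[
\frac{G_3}{2\eta}\le1.001\bigl(\varphi(\xi)^2+2e^{-u(S+2a-c)}+9e^{-uS}\eta\bigr)<1.11 .\qedhere
\]
\end{proof}

\begin{lemma}[Dual tails]\label{A2}
In the setting of Section \ref{s5}, let $P_0=\diag(A,B,C)$ and $P_1=\diag(A_1,B_1,C)$. Let $W_i=\sum e^{-uP_i[m]}$, summed over $m\in\Gamma^*$ with $|m|^2\ge4$. For $u\ge\pi$,
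\begin{align*}
\tfrac14(W_1-W_0)&\le0.2u\bigl(\delta_1e^{-u(B+C)}+\delta_2e^{-u(A+C)}\bigr),\\
\tfrac14(W_2-W_1)&\le0.108\,\frac u\pi(e^{4\pi\epsilon}-1)\,e^{-u(A+B)} .
\end{align*}
\end{lemma}
\begin{proof}
By convexity, $W_1-W_0\le u\sum(\delta_1m_2^2+\delta_2m_1^2)e^{-uP_1[m]}$. Each diagonal entry of $P_1$ is at least $\max(\frac12,C-\delta)$. So $m_2\ne0$ implies $P_1[m]-B-C\ge\frac12(|m|^2-2)-2\delta$. Hence
\[
\frac{e^{u(B+C)}}4\sum m_2^2e^{-uP_1[m]}\le\frac{e^{2\pi\delta}}4\bigl(8e^{-\pi}+48e^{-2\pi}+32e^{-3\pi}+80e^{-4\pi}+\cdots\bigr)<0.2 .
\]
The sum with $m_1^2$ is treated in the same way. This proves the first inequality.

From $a/4=B_1C\le B_1(B_1+\delta)$ we get $2B_1\ge\sqrt a-\delta$. Also $A_1\le1/a+z^2/2$. By \eqref{region} and \eqref{delta},
\[
3B_1-A_1-\delta\ge\tfrac32\sqrt a-1/a-1.36\tau^2\ge0.529 .
\]
Only vectors with $k=m_1^2+m_2^2-m_3^2>0$ contribute positively to $W_2-W_1$. They have $\max(|m_1|,|m_2|)\ge2$, so
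\[
\lambda:=P_1[m]-A-B\ge0.529+\tfrac12(|m|^2-4)>k\epsilon .
\]
Thus $e^{-u\lambda}(e^{uk\epsilon}-1)/u$ is nonincreasing in $u$, and we may take $u=\pi$. We bound the sum of these terms in units of $4(e^{4\pi\epsilon}-1)$. By \eqref{ab}, $A_1+B_1\ge1.166$.

The shell $|m|^2=4$ gives $\frac12(\xi_1+\xi_2)$, where $\xi_2\le\xi_1\le e^{-0.529\pi}$ and $\xi_1\xi_2=e^{-2\pi(A_1+B_1-\delta)}<0.00117$. This is less than $0.098$. The shell $|m|^2=6$ gives
\[
2e^{-\pi(3B_1+C-\delta)}+2e^{-\pi(3A_1+C-\delta)}<0.0073 .
\]
A vector with $|m|^2\ge8$ gives at most $0.076e^{-0.42\pi(|m|^2-4)}$, because $\epsilon<0.08$. For $|m|^2=8,10,12,14$ there are $4,16,8,32$ vectors with $k>0$, and the total over $|m|^2\ge8$ is less than $0.0021$. The three bounds add up to less than $0.108$.
\end{proof}

\begin{lemma}[Tails on the Bain path]\label{A3}
Let $T$ be the sum of $(u|v|^2)^2e^{-u|v|^2}$ over the vectors of $L_t$ which are neither horizontal, nor vertical, nor among the $\pm v_i$. Put $s=uS(t)$. Then $37T<8s^2e^{-s}$ for $u\ge\pi$, and $T<0.01s^2e^{-s}$ for $u\ge10$.
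\end{lemma}
\begin{proof}
The tetragonal orbits of $(1,0,1)$, $(\frac32,\frac12,\frac12)$, $(\frac12,\frac12,\frac32)$ and $(1,1,1)$ have $8,16,8,8$ elements. Their squared lengths are at least $3.17$, $3.77$, $4.36$ and $4.76$. All other vectors in the sum have squared length at least $6.29$, and contribute less than $10^{-3}$ at $u=\pi$. Hence $T<0.06$ at $u=\pi$, whereas $s^2e^{-s}>0.299$. Each term of $T/(s^2e^{-s})$ decays at least like $e^{-1.9(u-\pi)}$, and both claims follow.
\end{proof}

\end{document}
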